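\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[Amplitude Dependence of KPP Speeds]{Amplitude Dependence of KPP Speeds in Periodic Incompressible Flows: Failure of Monotonicity and Classification of Large-Period Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the minimal speed $c^*(e,A)$ of KPP fronts for
$\partial_tu+Av\cdot\nabla u=\Delta u+f(u)$ depends on the amplitude $A$
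of a steady periodic incompressible flow $v$ with mean zero. The speed
increases with $A$ for shear flows, and it has been an open question
whether this is true for all flows. At a fixed period, we give a negative
answer in every dimension $N\ge2$, for every KPP reaction and every choice
of periods. We also prove that $Ac^*(e,A)$ is nondecreasing, which is the
sharp bound on the rate of decrease. For large periods, we determine, up
to closure, every possible dependence of the speed on the direction and
the amplitude. The only constraints are convexity in the direction, the
laminar lower bound, and concavity of $Ac^*$ as a function of $A^2$. The
proof realizes, up to an arbitrarily small error, every convex function
$H\ge|p|^2$ with $H(0)=0$ as the effective Hamiltonian of an incompressible
flow. Finally, we show that monotonicity also fails for ignition and
general monostable reactions and for the G-equation.

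\medskip
Keywords: KPP fronts; incompressible flow; principal eigenvalue;
effective Hamiltonian; spreading speed; inverse problem.

MSC 2020: 35K57, 35B27, 35P15, 35F21, 80A25.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the reaction--advection--diffusion equation
\begin{equation}\label{eq:main}
\partial_tu+A\,v(x)\cdot\nabla u=\Delta u+f(u),
\qquad (t,x)\in(0,\infty)\times\R^N,\quad N\ge2.
\end{equation}
It is a basic model of a reaction front carried by a fluid. The unknown
$u\in[0,1]$ is a temperature or a concentration, $v$ is a prescribed flow
pattern, and $A>0$ is the strength of the stirring. Given periods
$L_1,\ldots,L_N>0$, our hypotheses are as follows.

\smallskip\noindent
(V) $v\in C^\infty(\R^N,\R^N)$ is $L_j$-periodic in $x_j$ for each $j$, has
mean zero, and satisfies $\Div v=0$.

\smallskip\noindent
(F) $f\in C^2([0,1])$, $f(0)=f(1)=0$, $f'(1)<0$, and $0<f(s)\le rs$ for
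$0<s<1$, where $r=f'(0)$.

\smallskip
A field satisfying (V) will be called a \emph{flow}. The
Kolmogorov--Petrovskii--Piskunov (KPP) condition (F) is in force except in
Section~\ref{sec:general}. For each $e\in\Sph$, pulsating fronts moving in
the direction $e$ have a minimal speed $c^*(e,A)$ \cite{BH}. This speed is
never less than the laminar speed $2\sqrt r$ of the fluid at rest
\cite{BHN}. So stirring never slows the front, and it is natural to ask
whether stronger stirring always helps:
\begin{equation}\label{question}
\textit{Is $A\mapsto c^*(e,A)$ nondecreasing for every flow?}
\end{equation}
We first recall what is known about this question.

\subsection{Related work}

For shear flows, Berestycki \cite{Ber} proved that $c^*$ increases with $A$
and that $c^*/A$ decreases. Both properties were left open for general
incompressible flows by Berestycki, Hamel and Nadirashvili \cite{BHN}. Liu
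and Lou \cite{LL} established the second one for all flows. We know of no
earlier answer to the first, which is \eqref{question}.

Much is known about the growth of the speed as $A\to\infty$. Linear growth
for shear and percolating flows was obtained by Constantin et~al.\
\cite{CKOR}. The law $A^{1/4}$ for cellular flows was predicted by Audoly
et~al.\ \cite{ABP} and proved by Novikov and Ryzhik \cite{NR}. Berestycki
et~al.\ \cite{BHN2} and Zlato\v s \cite{Z} related the growth rate to first
integrals of the flow, and \cite{Z} identifies $\lim c^*/A$.

Several results point towards a positive answer to \eqref{question}. The
effective diffusivity is nondecreasing in $A$, by the integral
representation of Avellaneda and Majda \cite{AM}. In two dimensions, Ryzhik
and Zlato\v s \cite{RZ} showed that $c^*$ is comparable to its square root,
with constants depending on $r$ and on the period. The principal eigenvalue
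of a bounded domain is also monotone in $A$ \cite{LL}. On the other hand,
Nadin \cite{Nad2} showed that the speed need not be monotone in the
diffusion matrix when the coefficients are heterogeneous. In
\eqref{eq:main}, the flow is the only source of heterogeneity.

When the period is large, propagation is governed by a first-order
Hamilton--Jacobi equation; see Majda and Souganidis \cite{MS} and Hamel,
Nadin and Roques \cite{HNR}. Our starting point is the recent work of Vo and
Xin \cite[Theorems~3.1 and~5.5]{VX} on nonlocal systems. They identify the
large-period limit of the exponentially weighted eigenvalue with an
inf--sup value over periodic test functions, and then pass to the limit in
the speeds. We use this reduction in reverse: we prescribe the inf--sup
value and build a medium that has it.

Inverse problems for effective Hamiltonians were studied by Luo, Tran and Yu
\cite{LTY}. The use of thin fast tubes around closed geodesics goes back to
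Hedlund \cite{Hed}. It was developed by Babenko and Balacheff \cite{BB} and
by Jing, Tran and Yu \cite{JTY} to produce polytopal shapes for periodic
metrics. We borrow this geometric device. The new ingredient is a
divergence-free tube whose speed and whose cost of use can be prescribed
independently.

\subsection{Overview of results}

There are three groups of results, all valid in every dimension $N\ge2$.
\begin{enumerate}
\item Fixed periods. Theorem~\ref{thm:fail} answers \eqref{question} in the
negative for every reaction satisfying (F) and all periods.
Theorem~\ref{thm:bounds} gives the inequality that does hold: for $A<A'$,
\[
\frac A{A'}\,c^*(e,A)\le c^*(e,A')\le\frac{A'}A\,c^*(e,A).
\]
The upper bound is the result of \cite{LL}. Neither factor can be improved.

\item Large periods. Theorem~\ref{thm:realize} determines the closure of the
set of effective Hamiltonians of flows. Theorem~\ref{thm:classify} deduces
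a necessary and sufficient condition for a function of $(e,A)$ to be a
limit of large-period speeds. For instance, the speed may oscillate any
number of times. It may also be arbitrarily large in all directions at one
amplitude, and almost laminar in all directions at a larger one.

\item Other front models. Theorem~\ref{thm:general} gives an arbitrarily
large drop in speed for every nontrivial nonnegative reaction, including
those of ignition type. Corollary~\ref{cor:G} does the same for the
G-equation.
\end{enumerate}
We do not classify the speed curves at a fixed finite period. Our flows are
constructed for the purpose, and we make no claim about monotonicity for a
particular classical flow such as the cellular one.

The three groups are treated in Sections~\ref{sec:fixed},
\ref{sec:large} and~\ref{sec:general}. Each section states its results
first and then proves them.

\section{Speeds at a fixed period}\label{sec:fixed}

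\subsection{Main results}

\subsubsection{Notation and preliminaries}

We write $\avg{\cdot}$ for the average over a period cell and
$e_1=(1,0,\ldots,0)$. For $p\in\R^N$, let $k(p,A)$ be the periodic principal
eigenvalue of
\begin{equation}\label{eq:op}
\mathcal L_{p,A}\varphi
=\Delta\varphi-(2p+Av)\cdot\nabla\varphi+(|p|^2+Av\cdot p)\varphi .
\end{equation}
This is the conjugate of $\Delta-Av\cdot\nabla$ by the weight
$\exp(-p\cdot x)$. Every smooth positive periodic $\varphi$ satisfies the
Collatz--Wielandt bounds
\begin{equation}\label{eq:CW}
\min_x\frac{\mathcal L_{p,A}\varphi}{\varphi}\le k(p,A)
\le\max_x\frac{\mathcal L_{p,A}\varphi}{\varphi}.
\end{equation}
We use the following formula from \cite{BHN}; see also \cite{W}:
\begin{equation}\label{eq:speed}
c^*(e,A)=\min_{\mu>0}\frac{r+k(\mu e,A)}{\mu}.
\end{equation}
By the Freidlin--G\"artner formula \cite{GF,W}, solutions with nonzero
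compactly supported data invade approximately the region $t\mathcal W(A)$,
where the spreading set is
\[
\mathcal W(A)=\{x\in\R^N:x\cdot e\le c^*(e,A)\text{ for all }e\in\Sph\}.
\]

\subsubsection{Failure of monotonicity}

\begin{theorem}\label{thm:fail}
Assume (F), and let $N\ge2$ and $L_1,\ldots,L_N>0$ be arbitrary. Then there
exist a flow $v$, whose components are trigonometric polynomials, and
$A_1>0$ such that
\[
c^*(e_1,2A_1)<c^*(e_1,A_1).
\]
\end{theorem}

The flow is a small perturbation of a shear flow perpendicular to $e_1$.

\subsubsection{Two-sided amplitude bounds}

\begin{theorem}\label{thm:bounds}
Assume (V) and (F). Then, for every $e\in\Sph$, the following statements hold:
\begin{enumerate}
\item[(i)] $A\mapsto Ac^*(e,A)$ is nondecreasing on $(0,\infty)$.
\item[(ii)] $A\mapsto c^*(e,A)/A$ is nonincreasing on $(0,\infty)$.
\end{enumerate}
In particular,
$(A/A')\mathcal W(A)\subset\mathcal W(A')\subset(A'/A)\mathcal W(A)$
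whenever $A<A'$.
\end{theorem}

Part (ii) is due to Liu and Lou \cite{LL}; we include it because the two
parts follow from one formula. Sharpness is shown in
Example~\ref{ex:curves}(a).

\subsection{Proofs}

\subsubsection{A variational formula}

Formulas of the following type are due to Donsker and Varadhan \cite{DV},
Holland \cite{Hol} and Nadin \cite{Nad1}. We prove the version that we need.
Below, $w$ ranges over smooth periodic functions, and $\rho$ over smooth
positive periodic functions with $\avg\rho=1$. Set
\[
J(\rho;p,A)=\inf_w\avg{\rho\bigl(|p+\nabla w|^2+Av\cdot(p+\nabla w)\bigr)},
\qquad I(\rho)=\avg{|\nabla\sqrt\rho|^2}.
\]

\begin{lemma}\label{lem:var}
Assume (V). Then
\begin{equation}\label{eq:var}
k(p,A)=\max_\rho\{J(\rho;p,A)-I(\rho)\}.
\end{equation}
Moreover, $k(\cdot,A)$ is convex, and
\begin{equation}\label{eq:kbounds}
|p|^2\le k(p,A)\le|p|^2+A\|v\|_\infty|p|.
\end{equation}
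\end{lemma}

\begin{proof}
For a smooth periodic function $z$, put
\[
\mathcal N[z]=\frac{\mathcal L_{p,A}\exp(-z)}{\exp(-z)}
=-\Delta z+|p+\nabla z|^2+Av\cdot(p+\nabla z).
\]
Substitute $z=w-\frac12\log\rho$ and integrate by parts. Since
$\avg{\nabla\rho}=0$ and $\avg{v\cdot\nabla\rho}=0$,
\[
\avg{\rho\,\mathcal N[z]}
=\avg{\rho\bigl(|p+\nabla w|^2+Av\cdot(p+\nabla w)\bigr)}-I(\rho).
\]
Hence $J(\rho;p,A)-I(\rho)=\inf_z\avg{\rho\,\mathcal N[z]}$. If $\exp(-z_0)$
is a principal eigenfunction, then $\mathcal N[z_0]\equiv k(p,A)$, so this
infimum is at most $k(p,A)$.

Now let $b=2(p+\nabla z_0)+Av$. The operator $\Delta-b\cdot\nabla$ has
principal eigenvalue zero. Its adjoint therefore has a positive periodic
null function $\rho_0$ with $\avg{\rho_0}=1$. For every smooth periodic $h$,
\[
\avg{\rho_0\,\mathcal N[z_0+h]}
=k(p,A)+\avg{\rho_0(-\Delta h+b\cdot\nabla h+|\nabla h|^2)}
=k(p,A)+\avg{\rho_0|\nabla h|^2}.
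\]
Thus equality holds at $\rho_0$, which proves \eqref{eq:var}.

The expression minimized in $J$ is jointly convex in $(p,w)$. So $J$, and
hence $k$, is convex in $p$. The choice $\rho=1$ gives the lower bound in
\eqref{eq:kbounds}, and the choice $w=0$ gives the upper bound.
\end{proof}

By \eqref{eq:kbounds}, every minimizer $\mu$ in \eqref{eq:speed} satisfies
\begin{equation}\label{eq:localize}
\frac r\mu+\mu\le c^*(e,A)\le2\sqrt r+A\|v\|_\infty .
\end{equation}

\subsubsection{Failure of monotonicity}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fail}}]
All functions depend only on the first two coordinates, denoted by $(x,y)$,
and the remaining components of the flow vanish. Put $\kappa=2\pi/L_1$ and
$q=2\pi/L_2$. Choose a smooth real $L_1$-periodic function $b(x)$ of mean
zero that equals $1$ on an open interval. Choose a smooth real
$L_1$-periodic function $\chi\not\equiv0$ that is supported, modulo $L_1$, in
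that interval. Define
\[
a(x)=\chi(x)\exp(-\mathrm i\kappa x),\qquad
\psi=\operatorname{Re}\bigl(a(x)\exp(\mathrm iqy)\bigr),\qquad
\widetilde v=(-\partial_y\psi,\partial_x\psi).
\]
Then $v^\varepsilon=(0,b(x))+\varepsilon\widetilde v$ is a flow. We denote
its eigenvalue and speed by $k^\varepsilon$ and $c^\varepsilon$.

\smallskip\noindent
Step 1. Expansion in $\varepsilon$.
Fix $A$, and let $\mathcal D=\Delta-2\mu\partial_x-Ab\,\partial_y$. The drift
of $\mathcal D$ is divergence-free, so $\mathcal D$ is invertible on smooth
periodic functions of mean zero. Define mean-zero functions
$\varphi_1,\varphi_2$ by
\[
\mathcal D\varphi_1=-A\mu\widetilde v_1,\qquad
\mathcal D\varphi_2=K+A\widetilde v\cdot\nabla\varphi_1-A\mu\widetilde v_1\varphi_1 .
\]
Here solvability determines the constant
\[
K=K(\mu,A)=A\mu\avg{\widetilde v_1\varphi_1}
=-\avg{\varphi_1\mathcal D\varphi_1}=\avg{|\nabla\varphi_1|^2}.
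\]
These objects depend continuously on $\mu$. Applying \eqref{eq:CW} to
$1+\varepsilon\varphi_1+\varepsilon^2\varphi_2$ gives
\[
k^\varepsilon(\mu e_1,A)=\mu^2+\varepsilon^2K(\mu,A)+O(\varepsilon^3),
\]
locally uniformly in $\mu>0$. Taking $\mu=\sqrt r$ in \eqref{eq:speed} shows
that $c^\varepsilon(e_1,A)\to2\sqrt r$. By \eqref{eq:localize}, the minimizers
then tend to $\sqrt r$. Since $r/\mu+\mu\ge2\sqrt r$, we obtain
\begin{equation}\label{eq:ceps}
c^\varepsilon(e_1,A)=2\sqrt r+\varepsilon^2\frac{K(\sqrt r,A)}{\sqrt r}
+o(\varepsilon^2)\qquad(\varepsilon\to0).
\end{equation}

\smallskip\noindent
Step 2. Expansion of $K$ for large $A$.
Fix $\mu=\sqrt r$. Put $\tau=qA$ and
$\mathcal D_0=\partial_x^2-2\mu\partial_x-q^2$. Then
$\varphi_1=\operatorname{Re}(g(x)\exp(\mathrm iqy))$, where
\[
(\mathcal D_0-\mathrm i\tau b)g=\mathrm i\tau\mu a,\qquad
K=\tfrac12\avg{|g'|^2+q^2|g|^2}.
\]
Let $g_0=-\mu\sum_{j=0}^2(\mathrm i\tau)^{-j}\mathcal D_0^ja$. Because $b=1$
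on $\supp a$, the sum telescopes and
\[
(\mathcal D_0-\mathrm i\tau b)(g-g_0)=\mu(\mathrm i\tau)^{-2}\mathcal D_0^3a .
\]
Every periodic $h$ satisfies
$\operatorname{Re}\avg{\overline h(\mathcal D_0-\mathrm i\tau b)h}
=-\avg{|h'|^2+q^2|h|^2}$. Hence $\|g-g_0\|_{H^1}=O(\tau^{-2})$, and
\[
g=-\mu\bigl(a+(\mathrm i\tau)^{-1}\mathcal D_0a\bigr)+O_{H^1}(\tau^{-2}).
\]
On the mode $\exp(\mathrm i\eta x)$, $\eta\in\kappa\Z$, the operator
$1+(\mathrm i\tau)^{-1}\mathcal D_0$ acts as multiplication by
$1-2\mu\eta/\tau+\mathrm i(\eta^2+q^2)/\tau$. Parseval's identity gives
$K=K_0+K_1/A+O(A^{-2})$, with $K_0$ independent of $A$ and
\[
K_1=-\frac{2\mu^3}q\sum_\eta|\widehat a(\eta)|^2\eta(\eta^2+q^2)
=\frac{2\mu^3\kappa}q\sum_\eta|\widehat\chi(\eta)|^2(\kappa^2+3\eta^2+q^2)>0 .
\]
The second equality uses $\widehat a(\eta)=\widehat\chi(\eta+\kappa)$ and the
evenness of $|\widehat\chi|^2$.

\smallskip\noindent
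Step 3. Conclusion.
By Step~2, we can fix $A_1$ with $K(\sqrt r,2A_1)<K(\sqrt r,A_1)$. By
\eqref{eq:ceps}, we can then fix $\varepsilon>0$ with
$c^\varepsilon(e_1,2A_1)<c^\varepsilon(e_1,A_1)$.

Finally, replace $v^\varepsilon$ by its Fourier partial sums. These are
flows, and they converge uniformly to $v^\varepsilon$. Using the
eigenfunctions of $v^\varepsilon$ in \eqref{eq:CW}, we see that the
eigenvalues converge locally uniformly in $\mu$. By \eqref{eq:localize} the
speeds converge, so the strict inequality persists.
\end{proof}

\subsubsection{Two-sided amplitude bounds}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bounds}}]
Let $A<A'$ and $\theta=A/A'$. Replacing $w$ by $\theta w$ gives
$J(\rho;\theta p,A)=\theta^2J(\rho;p,A')$. Since $I\ge\theta^2I$, formula
\eqref{eq:var} yields $k(\theta p,A)\le\theta^2k(p,A')\le k(p,A')$. Therefore
\[
c^*(e,A)\le\frac{r+k(\theta\mu e,A)}{\theta\mu}
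\le\frac1\theta\,\frac{r+k(\mu e,A')}\mu\qquad(\mu>0),
\]
which proves (i). Replacing $w$ by $w/\theta$ gives
\[
J(\rho;p/\theta,A)
=\inf_w\avg{\rho\bigl(\theta^{-2}|p+\nabla w|^2+A'v\cdot(p+\nabla w)\bigr)}
\ge J(\rho;p,A').
\]
Hence $k(p/\theta,A)\ge k(p,A')$, and \eqref{eq:speed} gives
$c^*(e,A)\ge\theta c^*(e,A')$. This proves (ii).
\end{proof}

\section{Large-period limits}\label{sec:large}

From now on, $v$ is a flow on $\T^N=\R^N/\Z^N$. We write $k_L$ and $c_L^*$
for the eigenvalue and the speed of the flow $v(x/L)$, whose period is $L$.

\subsection{Main results}

\subsubsection{The Hamilton--Jacobi limit}

Define the effective Hamiltonian
\begin{equation}\label{eq:Hbar}
\overline H_v(p)=\inf_{w\in C^\infty(\T^N)}\max_{x\in\T^N}
\bigl(|p+\nabla w|^2+v\cdot(p+\nabla w)\bigr).
\end{equation}
Let $\mathscr H$ be the set of convex functions $H:\R^N\to\R$ with $H(0)=0$
and $H(p)\ge|p|^2$. For $H\in\mathscr H$, put
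\begin{equation}\label{eq:cH}
c_H(p,A)=\inf_{s>0}\frac{r+A^2H(sp)}{As},\qquad p\in\R^N,\quad A>0 .
\end{equation}
The next statement is the analogue for \eqref{eq:main} of
\cite[Theorems~3.1 and~5.5]{VX}. It is essentially known \cite{MS,HNR}, and
we give a short proof.

\begin{proposition}\label{prop:limit}
Assume (V) and (F). Then $\overline H_v\in\mathscr H$. As $L\to\infty$, the
speed $c_L^*(e,A)$ increases to $c_{\overline H_v}(e,A)$, uniformly on compact
subsets of $\Sph\times(0,\infty)$.
\end{proposition}

\subsubsection{Realization of Hamiltonians}

Up to approximation, membership of $\mathscr H$ is the only constraint on
$\overline H_v$.

\begin{theorem}\label{thm:realize}
Let $N\ge2$ and $H\in\mathscr H$. For all $S,\gamma>0$, there is a flow $v$
on $\T^N$ such that
\[
|\overline H_v(p)-H(p)|\le\gamma\qquad\text{for }|p|\le S .
\]
\end{theorem}

\subsubsection{Classification of speeds}

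Call a function $c:\R^N\times(0,\infty)\to\R$ \emph{admissible} if it has the
following two properties.
\begin{enumerate}
\item[(C1)] For each $A$, the function $c(\cdot,A)$ is convex and positively
homogeneous of degree one, and $c(p,A)\ge2\sqrt r\,|p|$.
\item[(C2)] For each $p$, the function $t\mapsto\sqrt t\,c(p,\sqrt t)$ is
concave on $(0,\infty)$.
\end{enumerate}
Condition (C1) says that $c(\cdot,A)$ is the support function of a convex
body containing the ball of radius $2\sqrt r$ about the origin. For smooth
$c$, condition (C2) reads
\[
(A\partial_A)^2c\le c .
\]

\begin{theorem}\label{thm:classify}
Assume (F), and let $N\ge2$. Let $c:\R^N\times(0,\infty)\to\R$ be positively
homogeneous of degree one in its first argument. Then the following
statements are equivalent:
\begin{enumerate}
\item[(i)] $c$ is admissible.
\item[(ii)] For all $M>1$ and $\gamma>0$, there exist a flow $v$ on $\T^N$
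and $L_0>0$ such that
\[
|c_L^*(e,A)-c(e,A)|\le\gamma
\qquad\text{for all }e\in\Sph,\ A\in[M^{-1},M],\ L\ge L_0 .
\]
\item[(iii)] There are flows $v_n$ such that $c_{\overline H_{v_n}}\to c$
pointwise.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:curves}
Each of the following functions is admissible.
\begin{enumerate}
\item[(a)] $(2\sqrt r+K/A)|p|$ and $(2\sqrt r+KA)|p|$, for $K>0$. Letting
$K\to\infty$ shows that, for every pair $A<A'$, both bounds of
Theorem~\ref{thm:bounds} are optimal in the class of all flows.
\item[(b)] For $a>1$, the function equal to $\sqrt r\,(a/A+A/a)|p|$ for
$A\le a$ and to $2\sqrt r\,|p|$ for $A\ge a$. So, for one flow, $\mathcal W(1)$
can contain an arbitrarily large ball while $\mathcal W(a)$ is arbitrarily
close to the laminar ball.
\item[(c)] $\sqrt r\,(3+\sin\log A)|p|$. So the speed can rise and fall any
prescribed number of times, in all directions simultaneously.
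\item[(d)] The support function of any fixed convex body containing the
laminar ball. So every such body is a Hausdorff limit of spreading sets.
\end{enumerate}
\end{example}

\subsection{Proofs}

\subsubsection{The Hamilton--Jacobi limit}

We use the following continuity property. If $H_n,H\in\mathscr H$ and
$H_n\to H$ locally uniformly, then
\begin{equation}\label{eq:cont}
c_{H_n}\longrightarrow c_H\quad\text{uniformly on }\Sph\times[M^{-1},M]
\text{ for every }M>1 .
\end{equation}
Indeed, for $|p|=1$ the quotient in \eqref{eq:cH} is at least $r/(As)+As$,
and its value at $s=1$ is bounded uniformly. All minimizers therefore lie in
one compact subinterval of $(0,\infty)$.

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
After rescaling to $\T^N$, Lemma~\ref{lem:var} reads
\[
k_L(p,A)=\max_\rho\{J(\rho;p,A)-L^{-2}I(\rho)\}.
\]
Put $H_L=k_L(\cdot,1)\in\mathscr H$. The formula shows that $H_L$ is
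nondecreasing in $L$, that $H_L\le\overline H_v$, and that
$k_L(p,A)=A^2H_{LA}(p/A)$. Thus
\begin{equation}\label{eq:cL}
c_L^*(e,A)=c_{H_{LA}}(e,A).
\end{equation}

Fix $p$. If $\exp(-Lw(x/L))$ is a principal eigenfunction for $A=1$, then
$P=p+\nabla w$ satisfies
\[
-L^{-1}\Delta w+|P|^2+v\cdot P=H_L(p)\quad\text{on }\T^N.
\]
Averaging gives $\avg{|P|^2}=H_L(p)\le\overline H_v(p)$. Let $\eta_\delta$ be
a nonnegative mollifier supported in the ball of radius $\delta\le1$, and set
$z=\eta_\delta*w$ and $E=\eta_\delta*|P|^2$. The $L^2$ bound on $P$ gives
$\|\Delta z\|_\infty\le C_\delta$, independently of $L$. Convolving the
equation with $\eta_\delta$, we obtain
\[
E+v\cdot(p+\nabla z)\le H_L(p)+C_\delta/L+\delta\|\nabla v\|_\infty E^{1/2}.
\]
By Jensen's inequality, $|p+\nabla z|^2\le E$. For $L\ge C_\delta$, the last
display therefore bounds $E$ independently of $\delta$ and $L$. Using $z$ in
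\eqref{eq:Hbar} now gives
\[
\overline H_v(p)\le H_L(p)+C_\delta/L+C\delta .
\]
Let $L\to\infty$ and then $\delta\to0$. It follows that
$H_L\uparrow\overline H_v$, so $\overline H_v\in\mathscr H$. The convergence is
locally uniform by Dini's theorem. The proposition follows from
\eqref{eq:cont}, \eqref{eq:cL} and the inequalities
$H_{L/M}\le H_{LA}\le\overline H_v$ for $A\ge M^{-1}$.
\end{proof}

Test functions in \eqref{eq:Hbar} give upper bounds for $\overline H_v$, and
closed curves give lower bounds. Let $X:[0,T]\to\R^N$ be continuous and
piecewise smooth, with $X(T)-X(0)\in\Z^N$. Average the inequality
$|P|^2+v\cdot P\ge P\cdot\dot X-\frac14|\dot X-v|^2$ along $X$, with
$P=p+\nabla w$. The term containing $\nabla w$ integrates to zero, so
\begin{equation}\label{eq:curve}
\overline H_v(p)\ge p\cdot\frac{X(T)-X(0)}T
-\frac1{4T}\int_0^T|\dot X-v(X)|^2\,\mathrm dt .
\end{equation}

\subsubsection{A single conveyor}

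The building block is a thin zigzag jet placed in an oscillating cross-flow.
A path can follow the jet only by spending a definite effort, because
otherwise the cross-flow pushes it out. The next lemma shows that such a jet
contributes just one affine function to the Hamiltonian.

\begin{lemma}\label{lem:conveyor}
Let $\xi>2\lambda>0$ and $S,\gamma>0$. There is a constant
$C_0=C_0(\xi,\lambda,S,\gamma)$ with the following property. Let
$\Sigma\subset\T^N$ be a closed geodesic or a compact subarc of one, with
length $l$ and unit direction $e$. Let $\mathcal O$ be an open neighborhood of
$\Sigma$. Then there is a flow $v$, compactly supported in $\mathcal O$ and
with $\|v\|_\infty\le C_0$, for which the following statements hold:
\begin{enumerate}
\item[(i)] There is a smooth curve $X:[0,l/\xi]\to\mathcal O$ that starts at
the initial point of $\Sigma$, has total displacement $le$, and satisfies
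\[
\dot X-v(X)=2\lambda e,\qquad e\cdot\dot X=\xi .
\]
\item[(ii)] For every $|p|\le S$, there is $w\in C_{\rm c}^\infty(\mathcal O)$
such that
\[
|p+\nabla w|^2+v\cdot(p+\nabla w)
\le\max\{|p|^2,\ \xi\,p\cdot e-\lambda^2\}+\gamma\quad\text{on }\T^N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=\xi-2\lambda$ and $\Lambda=2S+\lambda$. Fix $\kappa\in(0,1)$ and
$\sigma\ge1$ such that
\begin{equation}\label{eq:choice}
8\kappa\Lambda^2+\kappa\xi\Lambda+\frac{\Lambda^2}{1+\sigma^2}\le\frac\gamma2 ,
\end{equation}
and set $C_0=2\sigma\lambda+V\sqrt{1+\sigma^2}+1$. In a thin tube about
$\Sigma$ we use Euclidean coordinates $(x,n)$. Here $x$ is the coordinate
along $e$, $n\in e^\perp$, and $\Sigma=[0,l]\times\{0\}$. If $\Sigma$ is a
closed geodesic, $x$ is taken modulo $l$. Fix a unit vector $\nu\perp e$ and
put $y=n\cdot\nu$. For $|p|\le S$, write $p=se+p_\perp$ with $s=p\cdot e$.

\smallskip\noindent
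Step 1. Removal of the normal component of $p$.
Let $\zeta(x)$ be a cutoff with values in $[0,1]$, equal to $1$ near $[0,l]$
and supported in a small neighborhood of $[0,l]$. Take $\zeta\equiv1$ if
$\Sigma$ is a closed geodesic. For $\varrho>0$, choose a smooth function
$\beta:[0,\infty)\to[0,1]$ that equals $1$ near zero, vanishes on
$[\varrho,\infty)$, and satisfies $t|\beta'(t)|\le\kappa$. A logarithmic
cutoff has these properties. Take $\varrho$ so small that
$\varrho\|\zeta'\|_\infty\le\kappa$ and $\zeta(x)\beta(|n|)$ is supported in
$\mathcal O$. Set
\[
w_0=-\zeta(x)\beta(|n|)\,p_\perp\cdot n .
\]
Then $p+\nabla w_0$ differs from $se+(1-\zeta\beta)p_\perp$ by at most
$2\kappa|p|$. Hence
\begin{equation}\label{eq:w0}
|p+\nabla w_0|^2\le|p|^2+8\kappa\Lambda^2\quad\text{on }\T^N .
\end{equation}
Moreover, $p+\nabla w_0=se$ on an open neighborhood
$\mathcal O'\subset\mathcal O$ of $\Sigma$ that does not depend on $p$.

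\smallskip\noindent
Step 2. Construction of the flow.
We choose the following auxiliary functions.
\begin{itemize}
\item Cutoffs $\alpha_1,\alpha_2,\alpha_3\in C_{\rm c}^\infty(\mathcal O')$
with values in $[0,1]$, such that $\alpha_1=1$ near $\Sigma$, $\alpha_2=1$
near $\supp\alpha_1$, and $\alpha_3=1$ near $\supp\alpha_2$.
\item Smooth $1$-periodic functions $\omega,m$ on $\R$ with
\[
|\omega|\le1,\quad\avg\omega=0,\quad0\le m\le1+\kappa,\quad\avg m=1,\quad
\omega^2=1\text{ wherever }m\ne0 .
\]
One may take for $\omega$ an odd smoothing of the square wave. Let $\Omega$
and $\Theta$ be the periodic primitives of $\omega$ and $m-1$ that vanish at
zero.
\item A function $U\in C_{\rm c}^\infty(\R)$ with $-\kappa\le U'\le1$ and
$U'=1$ on $[-1,1]$. Take $R$ with $\supp U\subset[-R,R]$, and put
$\chi(t)=RU(t/R)$. Then $-\kappa\le\chi'\le1$, and $\chi'=1$ on $\supp U$.
\end{itemize}
Let $\varepsilon=l/j$ for a large integer $j$, and let $\delta>0$ be small.
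From now on, $\omega,m,\Omega,\Theta$ are evaluated at $x/\varepsilon$. The
functions $U,\chi$ and their derivatives are evaluated at $Y/\delta$, where
\[
Y=y-\sigma\varepsilon\Omega,\qquad\nabla Y=\nu-\sigma\omega e .
\]
Define
\[
\psi=2\sigma\lambda\varepsilon\,\alpha_3\Omega-\delta V\alpha_1U,\qquad
v=(\nu\cdot\nabla\psi)(-e)+(e\cdot\nabla\psi)\,\nu .
\]
The function $\psi$ is smooth on $\T^N$ and supported in $\mathcal O'$. So $v$
is divergence-free, has mean zero, and is supported in $\mathcal O'$.
Differentiation gives
\begin{equation}\label{eq:v}
v=2\sigma\lambda\alpha_3\omega\,\nu+V\alpha_1U'\,(e+\sigma\omega\nu)
+O(\varepsilon)+O(\delta).
\end{equation}
Here and below, the constant in $O(\varepsilon)$ is independent of
$\varepsilon$, $\delta$ and $p$. The constant in $O(\delta)$ is independent of
$\delta$ and $p$, but may depend on $\varepsilon$. We choose $\varepsilon$
first and $\delta$ afterwards. For small parameters, $\|v\|_\infty\le C_0$.

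The errors in \eqref{eq:v} come from derivatives of the cutoffs, so they
vanish near $\Sigma$. For small $\varepsilon$, the curve
\[
x=\xi t,\qquad n=\sigma\varepsilon\Omega(\xi t/\varepsilon)\,\nu,
\qquad0\le t\le l/\xi,
\]
stays in the interior of $\{\alpha_1=1\}$, and $Y=0$ along it. On this curve,
\[
v=Ve+\sigma\omega(V+2\lambda)\nu,\qquad\dot X=\xi e+\sigma\omega\xi\nu .
\]
Since $\xi=V+2\lambda$ and $\Omega(0)=\Omega(j)=0$, this proves (i).

\smallskip\noindent
Step 3. The test function.
Define
\[
w=w_0+\varepsilon s\,\alpha_3\Theta+\delta\,\alpha_2\chi\,q,\qquad
q=\frac{\sigma\omega\,(sm-\lambda)}{1+\sigma^2}.
\]
Outside $\mathcal O'$ we have $v=0$ and $\nabla w=\nabla w_0$, so (ii) follows
there from \eqref{eq:w0} and \eqref{eq:choice}. In $\mathcal O'$,
\[
p+\nabla w=Pe+\theta q\,(\nu-\sigma\omega e)+O(\varepsilon)+O(\delta),
\]
where
\[
P=s\bigl(1+\alpha_3(m-1)\bigr),\qquad\theta=\alpha_2\chi'\in[-\kappa,1].
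\]
We have $|P|\le(1+\kappa)|s|$. In particular,
\[
P^2\le|p|^2+3\kappa\Lambda^2,\qquad|P|\le\Lambda,\qquad|P-\lambda|\le\Lambda .
\]
The vectors $e+\sigma\omega\nu$ and $\nu-\sigma\omega e$ are orthogonal. Hence
\eqref{eq:v} gives
\[
|p+\nabla w|^2+v\cdot(p+\nabla w)=\mathcal E+O(\varepsilon)+O(\delta),
\]
with
\[
\mathcal E=P^2+V\alpha_1U'P-2\sigma\omega(P-\lambda\alpha_3)\theta q
+(1+\sigma^2\omega^2)\theta^2q^2 .
\]
Wherever $\theta\ne0$, we have $\alpha_3=1$ and $P=sm$. Inserting $q$ and using
$\omega^2\le1$, we obtain everywhere in $\mathcal O'$
\begin{equation}\label{eq:E}
\mathcal E\le P^2+V\alpha_1U'P
-(2\theta-\theta^2)\frac{\sigma^2\omega^2}{1+\sigma^2}(P-\lambda)^2 .
\end{equation}

\smallskip\noindent
Step 4. Estimate of $\mathcal E$.
There are three cases.

If $\alpha_1U'=0$, we use $\theta^2-2\theta\le3\kappa$ for
$\theta\in[-\kappa,1]$. Then \eqref{eq:E} gives
$\mathcal E\le|p|^2+6\kappa\Lambda^2$.

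If $\alpha_1U'\ne0$, then $\theta=1$ and $P=sm$. Suppose first that $P\le0$.
Since $U'\ge-\kappa$, we get
$\mathcal E\le|p|^2+3\kappa\Lambda^2+\kappa\xi\Lambda$.

It remains to consider $\alpha_1U'\ne0$ and $P>0$. Then $s>0$ and $m\ne0$, so
$\omega^2=1$. Because $P^2+VP-(P-\lambda)^2=\xi P-\lambda^2$, inequality
\eqref{eq:E} gives
\[
\mathcal E\le\xi P-\lambda^2+\frac{\Lambda^2}{1+\sigma^2}
\le\xi s-\lambda^2+\kappa\xi\Lambda+\frac{\Lambda^2}{1+\sigma^2}.
\]

By \eqref{eq:choice}, in all cases
$\mathcal E\le\max\{|p|^2,\xi s-\lambda^2\}+\gamma/2$. Taking $\varepsilon$ and
then $\delta$ sufficiently small proves (ii).
\end{proof}

\subsubsection{Realization of Hamiltonians}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:realize}}]
Write $B=\{|p|\le S\}$. On $B$, the function $H$ is uniformly approximated by
a maximum of finitely many affine minorants $a\cdot p-K$. Since $H(0)=0$, each
of them has $K\ge0$. After a small perturbation, each has $K>0$ and a nonzero
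slope $a$ parallel to a vector of $\Z^N$. If $|a|\le2\sqrt K$, then
$a\cdot p-K\le|p|^2$, and we discard this function. We obtain
\[
H_*(p)=\max\bigl\{|p|^2,\ \xi_1\,p\cdot d_1-\lambda_1^2,\ \ldots,\
\xi_n\,p\cdot d_n-\lambda_n^2\bigr\}
\]
with $|H_*-H|\le\gamma/2$ on $B$. Here $\xi_i>2\lambda_i>0$, and the $d_i$ are
unit vectors in rational directions. If $n=0$, take $v=0$.

Otherwise, let $C_0$ be the largest of the constants
$C_0(\xi_i,\lambda_i,S,\gamma/2)$ in Lemma~\ref{lem:conveyor}. Choose pairwise
distinct closed geodesics $\Gamma_i$ with directions $d_i$. Their lengths
satisfy $l_i\ge1$, and any two of them meet in a finite set. Fix $\tau>0$ with
$\tau(\xi_i+C_0)^2\le2\gamma$ for all $i$. From each $\Gamma_i$, remove
finitely many open arcs, of total length at most $\tau$, that cover its
intersections with the other geodesics. What remains is a finite family of
pairwise disjoint compact arcs and closed geodesics.

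Give these pieces pairwise disjoint neighborhoods. Apply
Lemma~\ref{lem:conveyor} to each piece of $\Gamma_i$, with the parameters
$(\xi_i,\lambda_i,S,\gamma/2)$. Let $v$ be the sum of the resulting flows.
Their supports are disjoint, so $\|v\|_\infty\le C_0$. It is important here
that $C_0$ was fixed before $\tau$.

For $p\in B$, the test functions of Lemma~\ref{lem:conveyor}(ii) are supported
in the same disjoint neighborhoods. Using their sum in \eqref{eq:Hbar} gives
\[
\overline H_v(p)\le H_*(p)+\gamma/2 .
\]

For the lower bound, fix $i$ and go once around $\Gamma_i$. Follow the curves
of Lemma~\ref{lem:conveyor}(i) along the retained pieces, and cross the removed
arcs with velocity $\xi_id_i$. This closed curve has duration $l_i/\xi_i$ and
mean velocity $\xi_id_i$. Along the retained pieces, $|\dot X-v|=2\lambda_i$.
The removed arcs take at most a fraction $\tau$ of the time, and there
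$|\dot X-v|\le\xi_i+C_0$. By \eqref{eq:curve},
\[
\overline H_v(p)\ge\xi_i\,p\cdot d_i-\lambda_i^2-\frac\tau4(\xi_i+C_0)^2
\ge\xi_i\,p\cdot d_i-\lambda_i^2-\frac\gamma2 .
\]
Also $\overline H_v(p)\ge|p|^2$. Hence $|\overline H_v-H_*|\le\gamma/2$ on $B$,
which completes the proof.
\end{proof}

\subsubsection{Classification of speeds}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:classify}}]
The implication (ii)$\Rightarrow$(iii) follows from
Proposition~\ref{prop:limit}, on letting $L\to\infty$ and then taking
$M=n$ and $\gamma=1/n$.

For (iii)$\Rightarrow$(i), note that admissibility is preserved by pointwise
limits. So it suffices to show that $c_H$ is admissible for $H\in\mathscr H$.
Homogeneity and the bound $c_H\ge2\sqrt r\,|p|$ follow directly from
\eqref{eq:cH}. With $\tau=1/s$, the quotient in \eqref{eq:cH} becomes
$\tau r/A+A\tau H(p/\tau)$. This is jointly convex in $(p,\tau)$, so $c_H$ is
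convex in $p$. Finally,
\[
\sqrt t\,c_H(p,\sqrt t)=\inf_{s>0}\frac{r+tH(sp)}s
\]
is an infimum of affine functions of $t$, which gives (C2).

To prove (i)$\Rightarrow$(ii), fix $M$ and define
\[
H(p)=\max\Bigl\{|p|^2,\ \sup_{M^{-1}\le A\le M}
\Bigl(\frac{c(p,A)}A-\frac r{A^2}\Bigr)\Bigr\}.
\]
By (C2), $c$ is continuous in $A$, so $H$ is finite. By (C1),
$H\in\mathscr H$. We claim that
\begin{equation}\label{eq:dual}
c_H(e,A_0)=c(e,A_0)\qquad(e\in\Sph,\ M^{-1}\le A_0\le M).
\end{equation}
For every $s>0$ we have $r+A_0^2H(se)\ge A_0s\,c(e,A_0)$. This gives
$c_H(e,A_0)\ge c(e,A_0)$.

For the converse, put $\Phi(t)=\sqrt t\,c(e,\sqrt t)$. By (C2), there are
$a,b\in\R$ with $\Phi(t)\le at+b$ for all $t>0$, with equality at $t=A_0^2$.
Since $\Phi(t)\ge2\sqrt{rt}$, necessarily $a,b>0$ and $ab\ge r$. Let $s=r/b$.
Then $s^2\le as$, and for every $A>0$,
\[
\frac{c(se,A)}A-\frac r{A^2}=\frac{s\Phi(A^2)-r}{A^2}\le as .
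\]
Thus $H(se)\le as$, and
\[
c_H(e,A_0)\le\frac{r+A_0^2as}{A_0s}=\frac{b+aA_0^2}{A_0}=c(e,A_0).
\]
This proves \eqref{eq:dual}.

By Theorem~\ref{thm:realize} and \eqref{eq:cont}, there is a flow $v$ with
$|c_{\overline H_v}-c_H|\le\gamma/2$ on $\Sph\times[M^{-1},M]$.
Proposition~\ref{prop:limit} now provides $L_0$, and (ii) follows.
\end{proof}

\section{Other front models}\label{sec:general}

A single conveyor also produces a drop in speed when no linear formula such
as \eqref{eq:speed} is available.

\subsection{Main results}

\subsubsection{General reactions}

We replace (F) by the following condition.

\smallskip\noindent
(F$'$) $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f\ge0$, and $f(h)>0$ for some
$h\in(0,1)$.

\smallskip
Put $r_f=\sup_{0<s\le1}f(s)/s$. Let $u$ solve \eqref{eq:main} with the flow
$v(x/L)$ and with initial datum the indicator function of $\{x_1\le0\}$. Define
\[
\ell(t)=\sup\{x_1:u(t,x)\ge h\},\qquad
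c_L^-(A)=\liminf_{t\to\infty}\frac{\ell(t)}t,\qquad
c_L^+(A)=\limsup_{t\to\infty}\frac{\ell(t)}t .
\]
For the usual ignition and monostable reactions, both quantities equal the
speed, respectively the minimal speed, of pulsating fronts in the direction
$e_1$; see \cite{BH,W}. The proof does not use this fact.

\begin{theorem}\label{thm:general}
Assume (F$'$), and let $N\ge2$. For all $K,\gamma>0$, there exist a flow $v$ on
$\T^N$, an amplitude $A_2>1$ and $L_0>0$ such that
\[
c_L^-(1)\ge K,\qquad c_L^+(A_2)\le2\sqrt{r_f}+\gamma\qquad(L\ge L_0).
\]
\end{theorem}

\subsubsection{The G-equation}

The G-equation $\partial_tG+Av\cdot\nabla G+|\nabla G|=0$ describes a thin
flame with laminar speed one. Its homogenization is due to Xin and Yu \cite{XY}
and Cardaliaguet, Nolen and Souganidis \cite{CNS}. We take as the definition of
its turbulent flame speed the usual inf--max value
\[
s_{\rm T}(e,A)=\inf_{w\in C^\infty(\T^N)}\max_{x\in\T^N}
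\bigl(|e+\nabla w|+Av\cdot(e+\nabla w)\bigr).
\]

\begin{corollary}\label{cor:G}
Let $N\ge2$. For all $K,\gamma>0$, there exist a flow $v$ on $\T^N$ and
$A_2>1$ such that $s_{\rm T}(e_1,1)\ge K$ and $s_{\rm T}(e_1,A_2)\le1+\gamma$.
\end{corollary}

\subsection{Proofs}

Both proofs use the following flow. Let $r,\lambda,K,\gamma>0$ be given, and put
$\xi=K+2\lambda$. Choose $A_2>1$ so large that $s=\sqrt r/A_2$ satisfies
$\xi s\le\lambda^2$. Apply Lemma~\ref{lem:conveyor} to a whole closed geodesic in
the direction $e_1$, with $S=s$ and with tolerance $\gamma\sqrt r/A_2^2$.
Repeating the curve of part (i), we obtain a flow $v$ and a curve
$X:[0,\infty)\to\R^N$, periodic modulo $\Z^N$, such that
\begin{equation}\label{eq:ride}
|\dot X-v(X)|=2\lambda,\qquad e_1\cdot\dot X=\xi\ge K .
\end{equation}
Part (ii) gives $\overline H_v(se_1)\le s^2+\gamma\sqrt r/A_2^2$. Therefore
\begin{equation}\label{eq:slow}
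\frac{r+A_2^2\,\overline H_v(se_1)}{A_2s}\le2\sqrt r+\gamma .
\end{equation}

\subsubsection{General reactions}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
Step 1. A compactly supported subsolution.
The construction follows Aronson and Weinberger \cite{AW}. Extend $f$ by zero to
negative arguments. For $\beta\ge0$, let
\[
g''+2\beta g'+f(g)=0,\qquad g(0)=h,\quad g'(0)=0 .
\]
Since $f\ge0$ and $f(h)>0$, we have $g'<0$ on $(0,\infty)$. For $\beta=0$, the
function $g$ is concave and becomes negative. By continuous dependence, we can
fix $\beta>0$ for which $g$ still has a zero $t_0$.

Put $R=(N-1)/\beta$. Define $\phi(x)=h$ for $|x|\le R$, $\phi(x)=g(|x|-R)$ for
$R\le|x|\le R+t_0$, and $\phi=0$ elsewhere. The function $\phi$ is $C^1$ across
$|x|=R$ and has a convex corner at $|x|=R+t_0$. Since $g'\le0$ and
$(N-1)/|x|\le\beta$ in the annulus,
\begin{equation}\label{eq:sub}
\Delta\phi-\beta|\nabla\phi|+f(\phi)\ge0
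\end{equation}
in the sense of distributions on $\R^N$. Let $v$, $X$ and $A_2$ be as in
\eqref{eq:ride}--\eqref{eq:slow}, with $r=r_f$ and $\lambda=\beta/4$.

\smallskip\noindent
Step 2. The amplitude $A=1$.
Put $Z(t)=LX(t/L)$. After translating $X$ by an integer vector, we may assume
that $\phi(\cdot-Z(0))$ is supported in $\{x_1\le0\}$. If $|x-Z(t)|\le R+t_0$,
then \eqref{eq:ride} gives
\[
|v(x/L)-\dot Z(t)|\le\frac\beta2+\frac{(R+t_0)\|\nabla v\|_\infty}L\le\beta
\]
for all sufficiently large $L$. By \eqref{eq:sub}, the function $\phi(x-Z(t))$
is then a subsolution. Comparison gives $u(t,Z(t))\ge h$ for all $t$, so
$c_L^-(1)\ge\xi\ge K$.

\smallskip\noindent
Step 3. The amplitude $A=A_2$.
Let $\mu=A_2s=\sqrt{r_f}$ and $c=(r_f+k_L(\mu e_1,A_2))/\mu$. The proof of
Proposition~\ref{prop:limit} shows that
$k_L(\mu e_1,A_2)\le A_2^2\,\overline H_v(se_1)$ for every $L$. Thus
$c\le2\sqrt{r_f}+\gamma$ by \eqref{eq:slow}. If $\varphi$ is the corresponding
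positive eigenfunction, then $C\exp(-\mu(x_1-ct))\varphi(x)$ solves
\eqref{eq:main} with $f(u)$ replaced by $r_fu$. For large $C$ it dominates the
initial datum, and hence it dominates $u$. Therefore $c_L^+(A_2)\le c$.
\end{proof}

\subsubsection{The G-equation}

\begin{proof}[Proof of Corollary~\ref{cor:G}]
Use \eqref{eq:ride}--\eqref{eq:slow} with $r=1/4$ and $\lambda=1/2$. Let
$P=e_1+\nabla w$. Along $X$ we have $|P|+v\cdot P\ge P\cdot\dot X$. Averaging over
one period of $X$ gives $s_{\rm T}(e_1,1)\ge\xi\ge K$. On the other hand, the
inequality $A_2s|P|\le\frac14+A_2^2s^2|P|^2$ gives
\[
A_2s\bigl(|P|+A_2v\cdot P\bigr)\le\tfrac14+A_2^2\bigl(|sP|^2+v\cdot sP\bigr).
\]
Take the maximum over $x$ and the infimum over $w$. By \eqref{eq:slow},
$s_{\rm T}(e_1,A_2)\le1+\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear
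diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{ABP} B. Audoly, H. Berestycki, and Y. Pomeau, R\'eaction diffusion en
\'ecoulement stationnaire rapide, \emph{C. R. Acad. Sci. Paris S\'er. IIb} 328
(2000), 255--262.

\bibitem{AM} M. Avellaneda and A. J. Majda, An integral representation and bounds
on the effective diffusivity in passive advection by laminar and turbulent flows,
\emph{Comm. Math. Phys.} 138 (1991), 339--391.

\bibitem{BB} I. Babenko and F. Balacheff, Sur la forme de la boule unit\'e de la
norme stable unidimensionnelle, \emph{Manuscripta Math.} 119 (2006), 347--358.

\bibitem{Ber} H. Berestycki, The influence of advection on the propagation of
fronts in reaction-diffusion equations, in \emph{Nonlinear PDE's in Condensed
Matter and Reactive Flows}, NATO Sci. Ser. C 569, Kluwer, Dordrecht, 2002, 11--48.

\bibitem{BH} H. Berestycki and F. Hamel, Front propagation in periodic excitable
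media, \emph{Comm. Pure Appl. Math.} 55 (2002), 949--1032.

\bibitem{BHN} H. Berestycki, F. Hamel, and N. Nadirashvili, The speed of
propagation for KPP type problems. I: Periodic framework, \emph{J. Eur. Math.
Soc.} 7 (2005), 173--213.

\bibitem{BHN2} H. Berestycki, F. Hamel, and N. Nadirashvili, Elliptic eigenvalue
problems with large drift and applications to nonlinear propagation phenomena,
\emph{Comm. Math. Phys.} 253 (2005), 451--480.

\bibitem{CNS} P. Cardaliaguet, J. Nolen, and P. E. Souganidis, Homogenization and
enhancement for the G-equation, \emph{Arch. Ration. Mech. Anal.} 199 (2011),
527--561.

\bibitem{CKOR} P. Constantin, A. Kiselev, A. Oberman, and L. Ryzhik, Bulk burning
rate in passive-reactive diffusion, \emph{Arch. Ration. Mech. Anal.} 154 (2000),
53--91.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the
principal eigenvalue for operators with maximum principle, \emph{Proc. Natl. Acad.
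Sci. USA} 72 (1975), 780--783.

\bibitem{GF} J. G\"artner and M. I. Freidlin, On the propagation of concentration
waves in periodic and random media, \emph{Soviet Math. Dokl.} 20 (1979),
1282--1286.

\bibitem{HNR} F. Hamel, G. Nadin, and L. Roques, A viscosity solution method for
the spreading speed formula in slowly varying media, \emph{Indiana Univ. Math. J.}
60 (2011), 1229--1248.

\bibitem{Hed} G. A. Hedlund, Geodesics on a two-dimensional Riemannian manifold
with periodic coefficients, \emph{Ann. of Math.} 33 (1932), 719--739.

\bibitem{Hol} C. J. Holland, A minimum principle for the principal eigenvalue for
second-order linear elliptic equations with natural boundary conditions,
\emph{Comm. Pure Appl. Math.} 31 (1978), 509--519.

\bibitem{JTY} W. Jing, H. V. Tran, and Y. Yu, Effective fronts of polytope shapes,
\emph{Minimax Theory Appl.} 5 (2020), 347--360.

\bibitem{LL} S. Liu and Y. Lou, A functional approach towards eigenvalue problems
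associated with incompressible flow, \emph{Discrete Contin. Dyn. Syst.} 40 (2020),
3715--3736.

\bibitem{LTY} S. Luo, H. V. Tran, and Y. Yu, Some inverse problems in periodic
homogenization of Hamilton--Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 221
(2016), 1585--1617.

\bibitem{MS} A. J. Majda and P. E. Souganidis, Large scale front dynamics for
turbulent reaction-diffusion equations with separated velocity scales,
\emph{Nonlinearity} 7 (1994), 1--30.

\bibitem{Nad1} G. Nadin, The effect of the Schwarz rearrangement on the periodic
principal eigenvalue of a nonsymmetric operator, \emph{SIAM J. Math. Anal.} 41
(2010), 2388--2406.

\bibitem{Nad2} G. Nadin, Some dependence results between the spreading speed and
the coefficients of the space-time periodic Fisher--KPP equation, \emph{European
J. Appl. Math.} 22 (2011), 169--185.

\bibitem{NR} A. Novikov and L. Ryzhik, Boundary layers and KPP fronts in a
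cellular flow, \emph{Arch. Ration. Mech. Anal.} 184 (2007), 23--48.

\bibitem{RZ} L. Ryzhik and A. Zlato\v s, KPP pulsating front speed-up by flows,
\emph{Commun. Math. Sci.} 5 (2007), 575--593.

\bibitem{VX} H.-H. Vo and M.-Z. Xin, Generalized principal eigenvalues of
spatially periodic nonlocal operators with applications to noncooperative KPP
systems, preprint, arXiv:2611.01667 (2026).

\bibitem{W} H. F. Weinberger, On spreading speeds and traveling waves for growth
and migration models in a periodic habitat, \emph{J. Math. Biol.} 45 (2002),
511--548.

\bibitem{XY} J. Xin and Y. Yu, Periodic homogenization of the inviscid G-equation
for incompressible flows, \emph{Commun. Math. Sci.} 8 (2010), 1067--1078.

\bibitem{Z} A. Zlato\v s, Sharp asymptotics for KPP pulsating front speed-up and
diffusion enhancement by flows, \emph{Arch. Ration. Mech. Anal.} 195 (2010),
441--453.

\end{thebibliography}
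\end{document}
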